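\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\title{Deformation without Mutation for Toric Fano Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
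\newtheorem{ex}[theorem]{Example}

\begin{document}

\begin{abstract}
N. Ilten has proved that Fano polytopes related by a mutation define toric
varieties which are fibers of a single flat family. We show that the converse
fails for threefolds. We give infinitely many pairs of three-dimensional Fano
polytopes which are not mutation equivalent, although their toric varieties are
fibers of a $\QQ$-Gorenstein family of Fano varieties over an open subset of
$\PP^1$. The two polytopes in each pair are translates of one another. The family
is obtained by restricting a torus action on a determinantal variety.
\end{abstract}
\maketitle

\section*{Introduction}
Recall that toric Fano varieties correspond to \emph{Fano polytopes}, that is,
lattice polytopes with primitive vertices and with the origin in their interior.
We write $X_P$ for the variety corresponding to $P$. A given Fano variety may
degenerate to many different $X_P$, and one would like to tell from the polytopes
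alone which toric varieties belong to the same deformation class.

In \cite{ACGK}, M. Akhtar, T. Coates, S. Galkin, and A. Kasprzyk defined an
operation on Fano polytopes called \emph{mutation}, see Definition \ref{def:mut}.
If $P'$ is a mutation of $P$, then $X_P$ and $X_{P'}$ are fibers of a flat family
over $\PP^1$. This is due to N. Ilten \cite{Ilten}, and A. Petracci extended it to
toric pairs \cite{Petracci}. For surfaces, the converse is part of Conjecture A of
\cite{ACC}: Fano polygons whose toric surfaces are $\QQ$-Gorenstein deformation
equivalent should be mutation equivalent. A. Kasprzyk, B. Nill, and T. Prince
proved this for degenerations of smooth del Pezzo surfaces \cite{KNP}, and A. Corti
discusses the general surface case and a conjecture in arbitrary dimension in
\cite{Corti}. In dimension three, where mutations are the basis of the program to
classify Fano varieties by mirror symmetry \cite{CKPT}, there has been positive
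evidence as well: the three-dimensional Minkowski polynomials with a given period
are connected by mutations \cite{ACGK}.

Our main result is that the converse is false in dimension three. In Section
\ref{sec:main} we write down Fano polytopes $P^+$ and $P^-$ depending on three
integers. Theorem \ref{thm:main} says that $X_{P^+}$ and $X_{P^-}$ are fibers of
one $\QQ$-Gorenstein family of Fano threefolds over an irreducible curve, and that
no chain of mutations leads from $P^+$ to $P^-$. We know of no earlier
three-dimensional example.

The family is constructed in Section \ref{sec:family}. We start from an algebra
which describes the kernel and cokernel of a $3\times 3$ matrix and carries an
action by a four-dimensional torus. Its fibers over two points of $\PP^1$ are
toric, and transposition of the matrix exchanges them. Restricting the action to a
subgroup and passing to the quotient gives the threefolds.

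The main difficulty is to exclude \emph{all} chains of mutations, with arbitrary
weights and factors. For this we use the piecewise-linear maps which describe
changes of triangulation of a once-punctured torus, or equivalently mutations of
the Markov quiver, see Section \ref{sec:shear}. These maps are classical, see
\cite{FG}. S. Fomin, M. Shapiro, and D. Thurston observed that the tagged
triangulations of this surface fall into two classes which are not connected by
flips \cite{FST}, and Y. Zhou showed that the corresponding cluster variety has two
inequivalent cluster structures \cite{Zhou}. Our example rests on this phenomenon.
Those results concern only the three mutations prescribed by the quiver, however,
while a polytope may have many others. In Section \ref{sec:classes} we show that no
other mutation is available anywhere in the mutation class of $P^\pm$. An
orientation then distinguishes the two classes.

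\section{Fano Polytopes and Mutations}\label{sec:basics}
We work over $\CC$. Let $N$ be a lattice of rank three with dual $M$. For any
polytope $P\subset N_\RR$, we set
$$
\phi_P(u):=-\min\pair{P}{u},\qquad u\in M_\RR .
$$
If $P$ is a Fano polytope, let $R_P$ be the semigroup algebra of
$\{(u,k)\in M\times\ZZ\mid k\geq\phi_P(u)\}$, graded by $k$. Then $X_P=\Proj R_P$
is the toric variety of the fan over the faces of $P$.

By a \emph{$\QQ$-Gorenstein family of Fano varieties} we mean a flat projective
morphism $\cX\to V$ to a smooth connected curve such that the fibers are klt and
$-K_{\cX/V}$ is $\QQ$-Cartier and relatively ample.

\begin{lemma}\label{lemma:qg}
Let $R=\bigoplus_{k\geq0}R_k$ be a finitely generated graded algebra over
$R_0=\CC[\lambda]$. Suppose that $R$ is flat over $\lambda=0$ and that
$R/\lambda R\cong R_P$ for a Fano polytope $P$. Then $\Proj R$ is a
$\QQ$-Gorenstein family of Fano varieties over a neighborhood of $0\in\Aff^1$.
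\end{lemma}
\begin{proof}
The cone of the toric variety $\Spec R_P$ is generated by the vectors $(v,1)$, where
$v$ runs over the vertices of $P$. Thus $R_P$ is normal and Gorenstein with
canonical module $R_P(-1)$. Since each $v$ is primitive, the $\CC^*$-action given by
the grading is free outside a subset of codimension two.

A closed $\CC^*$-invariant subset of $\Spec R$ contains the vertex of every fiber
that it meets, so it has closed image in $\Aff^1$. It follows that over some
neighborhood $V$ of $0$, the algebra $R$ is flat with normal Gorenstein fibers, and
the action on each fiber is free in codimension one. By Nakayama's lemma we may also
assume that the relative canonical module is $R(-1)$. Hence
$\omega_{\cX/V}\cong\CO_\cX(-1)$ for the restriction $\cX$ of $\Proj R$ to $V$, and
$-K_{\cX/V}$ is $\QQ$-Cartier and relatively ample. As $X_P$ is klt, so are the
nearby fibers by inversion of adjunction.
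\end{proof}

\begin{definition}[{\cite[Section 3]{ACGK}}]\label{def:mut}
Let $P$ be a Fano polytope, $w\in M$ a primitive vector, and $F\subset w^\perp$ a
lattice polytope. For $j\in\ZZ$, set $P_j=\conv\{v\in P\cap N\mid\pair{v}{w}=j\}$.
Suppose that for each $j<0$ there is a possibly empty lattice polytope $G_j$ such
that $G_j+|j|F$ lies in $P_j$ and contains all vertices of $P$ of height $j$. Then
$$
P'=\conv\Big(\bigcup_{j<0}G_j\cup\bigcup_{j\geq0}(P_j+jF)\Big)
$$
is the \emph{mutation} of $P$ with weight $w$ and factor $F$. Two Fano polytopes are
\emph{mutation equivalent} if they are connected by a chain of mutations and
lattice isomorphisms.
\end{definition}

The polytope $P'$ is again Fano, and mutating it with weight $-w$ gives back $P$. It
follows directly from the definition that
\begin{equation}\label{eq:mut}
\phi_{P'}\big(u+\phi_F(u)w\big)=\phi_P(u),
\end{equation}
as observed in \cite{ACGK}. Furthermore, the lowest face of $P$ with respect to $w$
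has height $j=-\phi_P(w)$ and equals $G_j+|j|F$. Near $w$, we thus have
$\phi_P=\phi_{G_j}+\phi_P(w)\phi_F$. This is the only necessary condition for a
mutation which we shall use, so we give it a name.

All piecewise-linear functions below are continuous and positively homogeneous, with
finitely many linear pieces, each belonging to $N$.

\begin{definition}
A piecewise-linear function $\phi$ on $M_\RR$ is \emph{mutable at $w$ with factor
$F$} if $w\in M$ is primitive, $F\subset w^\perp$ is a lattice polytope of positive
dimension, and $\phi-\phi(w)\phi_F$ is convex in a neighborhood of $w$.
\end{definition}

We call $u\in M_\RR$ \emph{generic} if it lies on exactly one rational plane
$f^\perp$ through the origin. Take $f\in N$ primitive. There is then a unique integer
$\beta_u(\phi)$, the \emph{bending} of $\phi$ at $u$, such that
$\phi-\beta_u(\phi)\max(f,0)$ is linear near $u$. If a map $g$ agrees near $u$ with
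an element of $\GL(M)$, then $\beta_u(\phi\circ g)=\beta_{gu}(\phi)$.

The locus where $\phi_F$ is not locally linear is a union of half-planes bounded by
$\RR w$. We call these the \emph{walls} of $F$. Modulo $\RR w$, they are the rays
of a complete fan of convex cones in the plane. The bending of $\phi_F$ along a wall
is the lattice length of the corresponding edge of $F$. This gives the following.

\begin{lemma}\label{lemma:walls}
Let $\phi$ be mutable at $w$ with factor $F$, and assume $\phi(w)>0$.
\begin{enumerate}
\item If $u$ is a generic point, close to $w$, of a wall corresponding to an edge of
lattice length $\ell$, then $\beta_u(\phi)\geq\ell\phi(w)\geq\phi(w)$.
\item Every closed half-space whose boundary contains $\RR w$ contains a wall.
\end{enumerate}
\end{lemma}

\section{Two Translates of a Polytope}\label{sec:main}
We now describe the polytopes. Let $e_1,e_2,e_3$ be the standard basis of $\RR^3$,
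with indices taken modulo three. We set $h(u)=u_1+u_2+u_3$ and
$$
M=\{u\in\ZZ^3\mid u_1\equiv u_2\equiv u_3 \bmod 2,\quad h(u)\equiv0\bmod 3\}.
$$
Let $\omega_k=2(e_{k+1}-e_{k-1})$. Then $\omega_1,\omega_2,(1,1,1)$ is a basis of
$M$. The coordinate functions $f_k(u)=u_k$ are primitive elements of the dual lattice
$N$. Consider the convex functions
$$
\iota_i(u):=\max\{\,u_{i-1}+u_{i+1},\ u_{i-1}-u_{i+1},\ -u_{i-1}-u_{i+1}\,\}.
$$
Their linear pieces lie in $2N$. Fix pairwise coprime positive integers
$m_1,m_2,m_3$ whose minimum and maximum satisfy
\begin{equation}\label{eq:m}
m_{\min}\geq5,\qquad m_{\max}<2(m_{\min}-1).
\end{equation}
We then define
$$
\chi:=\tfrac12\max_i\, m_i\iota_i,\qquad \phi^\pm:=\chi\pm\tfrac13h,
$$
and let $P^\pm\subset N_\RR$ be the lattice polytopes with $\phi_{P^\pm}=\phi^\pm$.

In coordinates, identify $N$ with $\ZZ^3$ by evaluating on $-\omega_1$, $-\omega_2$,
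and $-(1,1,1)$. Then
$$
P^\pm=\conv(m_1\Delta_1\cup m_2\Delta_2\cup m_3\Delta_3)\pm(0,0,1),
$$
where
\begin{align*}
\Delta_1&=\conv\{(0,1,1),\ (0,-1,-1),\ (-2,1,0)\},\\
\Delta_2&=\conv\{(-1,0,1),\ (1,0,-1),\ (1,-2,0)\},\\
\Delta_3&=\conv\{(1,-1,1),\ (-1,1,-1),\ (1,1,0)\}.
\end{align*}

\begin{lemma}\label{lemma:fano}
For any nonzero $w\in M$, we have
\begin{equation}\label{eq:lower}
\phi^\pm(w)\geq(m_{\min}-1)\max\{1,\tfrac13|h(w)|\}\geq4 .
\end{equation}
Furthermore, $P^+$ and $P^-$ are Fano polytopes.
\end{lemma}
\begin{proof}
From $\iota_i(u)\geq|h(u)-u_i|$ we see that $\max_i\iota_i$ vanishes only at the
origin and is at least $\frac23|h|$. Thus
$\phi^\pm\geq\frac12(m_{\min}-1)\max_i\iota_i$. Since the $\iota_i$ take even values
on $M$, this gives \eqref{eq:lower}. It also shows that the origin is an interior
point of $P^\pm$. For a vertex coming from $m_i\Delta_i$, the first two coordinates
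have greatest common divisor $m_i$ and the third is $\pm1$ modulo $m_i$, so the
vertex is primitive.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P^+$ and $P^-$ be as above.
\begin{enumerate}
\item There are an open set $V\subset\PP^1$ containing $0$ and $\infty$ and a
$\QQ$-Gorenstein family of Fano threefolds $\cX\to V$ with $\cX_0\cong X_{P^+}$ and
$\cX_\infty\cong X_{P^-}$.
\item $P^+$ and $P^-$ are not mutation equivalent.
\end{enumerate}
\end{theorem}

The two parts will be proved in Sections \ref{sec:restrict} and \ref{sec:revisited}.

\begin{ex}
The triple $(m,m+1,m+2)$ is allowed for every odd $m\geq5$, so the theorem gives
infinitely many pairs. For $(5,6,7)$, the polytopes $P^\pm$ are the translates by
$\pm(0,0,1)$ of the convex hull of the columns of
$$
\left(\begin{array}{rrrrrrrrr}
0&0&-10&-6&6&6&7&-7&7\\
5&-5&5&0&0&-12&-7&7&7\\
5&-5&0&6&-6&0&7&-7&0
\end{array}\right).
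$$
\end{ex}

\begin{rem}
We do not claim that the general fiber of $\cX$ is terminal. In particular, the
theorem does not decide whether the toric degenerations of a smooth Fano threefold
form a single mutation class, nor does it address the conjecture of \cite{CKPT} on
rigid maximally mutable Laurent polynomials.
\end{rem}

\section{A Determinantal Family}\label{sec:family}
Consider variables $s_i,x_i,a_i,b_i$ for $i=1,2,3$. We abbreviate $t_i=s_i^{m_i}$
and set
$$
A=\begin{pmatrix}
t_1&-x_3&-\lambda x_2\\
-\lambda x_3&t_2&-x_1\\
-x_2&-\lambda x_1&t_3
\end{pmatrix}.
$$
Viewing $a$ and $b$ as column vectors, let $S$ be the quotient of
$\CC[\lambda][s,x,a,b]$ by the relations $Aa=0$, $b^TA=0$, and $ab^T=\adj A$. These
are modeled on the two determinantal representations of a cubic surface which belong
to a double-six, cf. \cite{Beauville}. Written out, they are
\begin{equation}\label{eq:rel}
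\begin{aligned}
t_ia_i&=x_{i-1}a_{i+1}+\lambda x_{i+1}a_{i-1},&\qquad
a_ib_i&=t_{i-1}t_{i+1}-\lambda x_i^2,\\
t_ib_i&=x_{i+1}b_{i-1}+\lambda x_{i-1}b_{i+1},&
a_ib_{i+1}&=t_{i-1}x_{i-1}+\lambda^2x_ix_{i+1},\\
&&a_{i+1}b_i&=x_ix_{i+1}+\lambda t_{i-1}x_{i-1}.
\end{aligned}
\end{equation}
The relations are homogeneous for four gradings $d_0,\ldots,d_3$. The degree $d_0$ is
$1$ on each $a_j$ and $-1$ on each $b_j$. For $i=1,2,3$, the degree $d_i$ is $1$ on
$s_i$ and $m_i/2$ on $x_j,a_j,b_j$ for $j\neq i$. All remaining degrees are zero.
Each homogeneous piece $S_{(d_0;d_1,d_2,d_3)}$ is a finitely generated
$\CC[\lambda]$-module, since $d_1+d_2+d_3$ is positive on all twelve variables.

\subsection{Standard Monomials}
To any monomial we assign an \emph{exponent} in $\ZZ^3$ by
$$
s_i\mapsto0,\qquad x_i\mapsto e_{i+1}-e_{i-1},\qquad a_i\mapsto e_i,\qquad
b_i\mapsto-e_i .
$$
A monomial with exponent $u$ has $d_0=h(u)$. Since $\iota_i$ is subadditive, it also
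has $d_i\geq\frac12m_i\iota_i(u)$.

We call a monomial \emph{standard} if it is not divisible by $x_1x_2x_3$ or by any of
the products $a_ib_j$, $x_{i+1}a_i$, and $x_{i-1}b_i$.

\begin{lemma}\label{lemma:standard}
For each $u\in\ZZ^3$ there is exactly one standard monomial $z_u$ in $x,a,b$ with
exponent $u$. It has degrees $d_i(z_u)=\frac12m_i\iota_i(u)$ for $i=1,2,3$.
\end{lemma}
\begin{proof}
Suppose first that $h(u)\geq0$. A standard monomial with exponent $u$ then has the
form $\prod_ia_i^{c_i}x_{i+1}^{y_i}$, where
$$
u_i=c_i-y_i+y_{i+1},\qquad c_iy_i=0,\qquad \min_i y_i=0 .
$$
Thus $y_i=\max\{0,y_{i+1}-u_i\}$. Iterating this until we reach an index at which $y$
vanishes, we get
$$
y_i=\max\{0,\ -u_i,\ -u_i-u_{i+1}\}.
$$
This proves uniqueness. Conversely, since $h(u)\geq0$, these numbers satisfy
$y_i=\max\{0,y_{i+1}-u_i\}$. Setting $c_i=u_i+y_i-y_{i+1}$ and cancelling any factors
$x_1x_2x_3$, we obtain a standard monomial with exponent $u$. We compute
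$$
\tfrac{2}{m_1}d_1(z_u)=c_2+c_3+y_1+y_2=u_2+u_3+2y_2=\iota_1(u),
$$
and likewise for $d_2$ and $d_3$.

For $h(u)<0$, exchange the letters $a$ and $b$ as well as the indices $2$ and $3$.
This preserves standard monomials and acts on exponents by
\begin{equation}\label{eq:sigma}
\sigma(u):=(-u_1,-u_3,-u_2).
\end{equation}
Since $h\circ\sigma=-h$ and
$(\iota_1,\iota_2,\iota_3)\circ\sigma=(\iota_1,\iota_3,\iota_2)$, we are reduced to
the first case.
\end{proof}

Let $\CO$ be the local ring of $\Aff^1$ at $\lambda=0$.

\begin{prop}\label{prop:flat}
The standard monomials form an $\CO$-basis of $S\otimes_{\CC[\lambda]}\CO$.
Furthermore, $S/\lambda S$ embeds in $\CC[s,a^{\pm1}]$ via
\begin{equation}\label{eq:toric}
x_{i+1}\mapsto t_{i-1}a_{i-1}/a_i,\qquad b_i\mapsto t_{i-1}t_{i+1}/a_i .
\end{equation}
\end{prop}
\begin{proof}
In $S$ we have $A\adj A=Aab^T=0$, so $\det A=0$. Modulo $\lambda$, this says
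$x_1x_2x_3=t_1t_2t_3$. It follows that the standard monomials span $S/\lambda S$.
Indeed, the relations on the right of \eqref{eq:rel} remove all products $a_ib_j$.
The remaining forbidden factors can then be replaced one at a time, each replacement
lowering the number of factors $x_i$. By Nakayama's lemma, applied in each degree, the
standard monomials span $S\otimes\CO$.

We next construct a homomorphism $S\otimes\CO\to\CO[s,a^{\pm1}]$. The equations
$Aa=0$ are linear in $x$, with determinant $\pm(1+\lambda^3)a_1a_2a_3$. They thus
have a unique solution in $\CO[s,a^{\pm1}]$. The resulting matrix $A$ has rank two
over the fraction field, since one of its minors is $t_2t_3$ modulo $\lambda$. Hence
the columns of $\adj A$ are multiples of $a$, that is, $\adj A=ab^T$ for a unique
vector $b$ with entries in $\CO[s,a^{\pm1}]$. From $(\adj A)A=0$ we get $b^TA=0$.

Modulo $\lambda$, this homomorphism is \eqref{eq:toric}. It sends $z_u$ to $a^u$ times
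a monomial in $s$. By Lemma \ref{lemma:standard}, distinct standard monomials are
sent to distinct Laurent monomials. They are therefore linearly independent in
$S/\lambda S$, and their images in $\CO[s,a^{\pm1}]$ are linearly independent over
$\CO$.
\end{proof}

\subsection{Restricting the Torus Action}\label{sec:restrict}
We now pass from $S$ to the family of threefolds.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Consider the subalgebra
$$
R=\bigoplus_{j,l\in\ZZ}S_{(3j;\,l,l,l)} .
$$
It is the ring of invariants of a diagonalizable group, so it is finitely generated.
As a direct summand of $S$, it is flat over $\lambda=0$. Let $R^\pm$ denote $R$ with
the grading $k=l\pm j$. A monomial in $R^\pm_k$ with exponent $u$ satisfies
$k\geq\phi^\pm(u)$. Thus both gradings are nonnegative, and $R_0^\pm=\CC[\lambda]$.

A basis of $R/\lambda R$ is given by the monomials $z_us_1^{n_1}s_2^{n_2}s_3^{n_3}$
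for which $3$ divides $h(u)$ and $\frac12m_i\iota_i(u)+n_i$ is an integer $l$
independent of $i$. At least two of the $m_i$ are odd, and
$\iota_i(u)\equiv u_{i-1}+u_{i+1}\bmod 2$, so these conditions force $u\in M$. The
basis is thus indexed by the pairs $(u,l)\in M\times\ZZ$ with $l\geq\chi(u)$. Under
\eqref{eq:toric}, the image of a monomial is determined by its exponent and its
degrees, so multiplication corresponds to addition of pairs. We conclude that
$R^\pm/\lambda R^\pm\cong R_{P^\pm}$. By Lemma \ref{lemma:qg}, $\Proj R^\pm$ is a
$\QQ$-Gorenstein family of Fano threefolds over a neighborhood of $0\in\Aff^1$, with
central fiber $X_{P^\pm}$.

It remains to glue the two families. Substituting $\lambda^{-1}$ for $\lambda$ and
$\lambda x_i$ for $x_i$ turns $A$ into its transpose. Together with the exchange of
$a$ and $b$, this defines an involution of $S[\lambda^{-1}]$ which preserves
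$d_1,d_2,d_3$ and negates $d_0$. It restricts to a graded isomorphism
$R^+[\lambda^{-1}]\cong R^-[\lambda^{-1}]$ covering $\lambda\mapsto\lambda^{-1}$.
Thus $\Proj R^+$ and $\Proj R^-$ glue to a scheme over $\PP^1$. Removing finitely many
fibers other than those over $0$ and $\infty$ gives $\cX\to V$.
\end{proof}

\section{Shear Coordinates}\label{sec:shear}
We now turn to the piecewise-linear maps which will describe the mutations of
$P^\pm$. Set
\begin{align*}
\rho(u)&=(u_2,u_3,u_1),\\
\tau(u)&=\big(-u_1,\ u_3+2\min(u_1,0),\ u_2+2\max(u_1,0)\big).
\end{align*}
Then $\rho^3=\tau^2=1$. Let $\Gamma$ be the group generated by $\rho$ and $\tau$. Its
elements preserve $h$, and their linear pieces lie in $\GL(M)$. In particular, they
send generic points to generic points. The map $\sigma$ of \eqref{eq:sigma} lies in
$\GL(M)$ and normalizes $\Gamma$, since $\sigma\tau\sigma=\tau$ and
$\sigma\rho\sigma=\rho^{-1}$.

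\begin{rem}
The $u_i$ may be viewed as shear coordinates of a lamination on a once-punctured
torus, $\tau$ as a flip, and the $\iota_i$ as intersection numbers with three simple
closed curves, see \cite{FG}. The lemmas of this section are familiar in that
language. We prove them directly in the form that we need.
\end{rem}

\begin{lemma}\label{lemma:exchange}
We have $\iota_i\circ\rho=\iota_{i+1}$, $\iota_2\circ\tau=\iota_3$,
$\iota_3\circ\tau=\iota_2$, and
$$
\iota_1\circ\tau+\iota_1=2\max\{\iota_2,\iota_3,|h|\}.
$$
\end{lemma}
\begin{proof}
The first claim is clear. Since $\tau$ is an involution, it suffices to check the
others for $u_1\geq0$. There, $\tau u=(-u_1,u_3,u_2+2u_1)$, and
$$
\iota_2(u)=u_1+|u_3|=\iota_3(\tau u),\qquad
\iota_3(u)=|u_1+u_2|=\iota_2(\tau u).
$$
Adding each of the three pieces of $\iota_1(u)$ to each of the three pieces of
$\iota_1(\tau u)$ gives twice the forms $\pm h$, $\pm(u_1+u_2)$, $u_1\pm u_3$, and
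$\pm u_1$. The last identity follows.
\end{proof}

Call a triple $(q_1,q_2,q_3)$ in $\ZZ^2$ \emph{positive} if $q_1+q_2+q_3=0$ and
$\det(q_1,q_2)=1$. We fix one positive triple $(p_1,p_2,p_3)$. Let $O=\RR^3_{\geq0}$,
and let $C$ be the face of $O$ given by $u_1=0$.

\begin{lemma}\label{lemma:octant}
For each $g\in\Gamma$ there is a positive triple $(q_1,q_2,q_3)$ such that the
following hold, where $r_{ik}=|\det(q_i,p_k)|$.
\begin{enumerate}
\item $\iota_i(gu)=r_{i1}u_1+r_{i2}u_2+r_{i3}u_3$ for all $u\in O$.
\item $\iota_i(g(-e_k))=r_{ik}$.
\item $\beta_u(\iota_i\circ g)=2\max\{r_{i2}-r_{i3},0\}$ for all generic $u\in C$.
\end{enumerate}
Moreover, $r_{i2}$ and $r_{i3}$ are coprime.
\end{lemma}
\begin{proof}
We prove (1) and (2), together with
\begin{equation}\label{eq:flip}
\iota_i(g\tau e_1)=|\det(q_i,p_2-p_3)|,
\end{equation}
by induction on the length of $g$ as a word in $\rho$ and $\tau$. For $g=1$, take
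$q_i=p_i$. Given a triple for $g$, we take $(q_2,q_3,q_1)$ for $\rho g$ and
$(q_2-q_3,q_3,-q_2)$ for $\tau g$. Both are positive. By Lemma \ref{lemma:exchange},
only the function $\iota_1\circ\tau g$ needs to be checked, and for this we use
\begin{equation}\label{eq:abs}
|y+y'|+|y-y'|=2\max\{|y|,|y'|\}.
\end{equation}
At $-e_k$ and $\tau e_1$ we have $|h|=1$, so the term $|h|$ may be dropped from Lemma
\ref{lemma:exchange}. This gives (2) and \eqref{eq:flip}.

For (1), write $y_k=\det(q_2,p_k)$ and $y_k'=\det(q_3,p_k)$. We must show that on $O$,
$$
\max\Big\{\sum_k|y_k|u_k,\ \sum_k|y'_k|u_k,\ h(u)\Big\}
=\sum_k\max\{|y_k|,|y'_k|\}\,u_k .
$$
The coefficients on the right are at least one, so this is clear unless
$|y_k|>|y_k'|$ and $|y_l'|>|y_l|$ for some $k,l$. In that case
$$
1=|y_ky_l'-y_ly_k'|\geq(|y_k'|+1)(|y_l|+1)-|y_l||y_k'|,
$$
so $y_k'=y_l=0$. Then $q_3=\pm p_k$ and $q_2=\pm p_l$, and both sides equal $h$.

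For (3), set $\psi=\iota_i\circ g$, $r_k=r_{ik}$, and $r'=\psi(\tau e_1)$. By
\eqref{eq:flip} and \eqref{eq:abs}, we have $r_1+r'=2\max\{r_2,r_3\}$. Applying (1) to
$g\tau$, we see that $\psi\circ\tau$ is linear on $O$, with coefficients
$(r',r_3,r_2)$. If $u$ is close to the relative interior of $C$ and $u_1\leq0$, then
$\tau u=(-u_1,u_3+2u_1,u_2)$ lies in $O$. Hence
$$
\psi(u)=(2r_3-r')u_1+r_2u_2+r_3u_3 .
$$
The bending is therefore $r_1+r'-2r_3$, as claimed. Finally, $r_{i2}$ and $r_{i3}$
are coprime because $q_i$ is primitive and $p_2,p_3$ is a basis.
\end{proof}

\begin{lemma}\label{lemma:horizontal}
Let $\psi=\iota_i\circ g$ for some $g\in\Gamma$, and let $w\in M$ be primitive with
$h(w)=0$ and $\psi(w)>0$. If $w=\omega_k$, then $\psi-\psi(w)\max(f_k,0)$ is linear
near $w$. If $w$ is none of the $\omega_k$, then $\psi$ is linear near $w$.
\end{lemma}
\begin{proof}
Up to a power of $\rho$, either $w_2>0>w_3$ or $w=-\omega_1$. In these two cases,
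respectively, set
\begin{align*}
(l_1,l_2,l_3)&=(u_2+u_3,\ |u_1|-u_3,\ -|u_1|-u_2),\\
(l_1,l_2,l_3)&=(u_2-u_3,\ u_1+u_3,\ -u_1-u_2).
\end{align*}
Then $l_1+l_2+l_3=0$, and $\iota_j=|l_j|$ near $w$. Let $\Lambda$ be the span of the
$l_j$. We claim that for any $g$, we have $\iota_j\circ g=|l'_j|$ near $w$ for some
$l_j'\in\Lambda$ with sum zero. Indeed, suppose that this holds for $g$. The $\iota_j$
do not all vanish at $gw$, so $\max\{|l'_2|,|l'_3|\}>|h|$ near $w$. By Lemma
\ref{lemma:exchange} and \eqref{eq:abs}, the triple $(l_2'-l_3',l_3',-l_2')$ works for
$\tau g$, and a cyclic shift works for $\rho g$.

Since $\psi(w)>0$, it follows that $\psi$ agrees near $w$ with an element of
$\Lambda$. Such a function is linear near $w$ unless we are in the first case and
$w_1=0$, that is, $w=\omega_1$. There, $\psi=c(|u_1|-u_3)+c'(|u_1|+u_2)$ for some
$c,c'$, and $\psi(\omega_1)=2(c+c')$.
\end{proof}

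In the next lemma and below, \emph{orbit} means $\Gamma$-orbit, and a
\emph{coordinate plane} is one of the planes $u_k=0$.

\begin{lemma}\label{lemma:reduce}
Suppose that $h(z)>0$ and that the orbit of $z$ meets a coordinate plane. Then there
is some $g\in\Gamma$ which is linear near $z$ and satisfies $gz\in C$.
\end{lemma}
\begin{proof}
A shortest word moving $z$ to a coordinate plane is linear near $z$. We may thus
assume that $z_1=0$. Let $\delta=\rho^{-1}\tau\rho^{-1}$. A direct calculation gives
\begin{equation}\label{eq:shears}
\begin{aligned}
\delta(u)&=u-(u_2+u_3)(e_2-e_3)&&\text{if }u_3\leq0,\\
\delta^{-1}(u)&=u+(u_2+u_3)(e_2-e_3)&&\text{if }u_2\geq0,\\
\tau\delta\tau(u)&=u+(2u_1+u_2+u_3)(e_2-e_3)&\qquad&\text{if }u_2+2\max(u_1,0)\leq0.
\end{aligned}
\end{equation}
If $z_3<0$, then $\delta$ is linear near $z$, raises $z_3$ by $h(z)$, and leaves $z_2$
positive. If $z_2<0$, then $\tau\delta\tau$ is linear near $z$, raises $z_2$ by
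$h(z)$, and leaves $z_3$ positive. In either case we reach $C$ after finitely many
steps.
\end{proof}

\section{The Mutation Classes}\label{sec:classes}
Let $\cF$ be the set of all functions $\phi^\pm\circ g$, where $g\in\Gamma$ and
$(m_1,m_2,m_3)$ runs over the triples allowed in Section \ref{sec:main}. We write such
a function as
$$
\phi=\tfrac12\max_i\,m_i\psi_i\pm\tfrac13h,\qquad \psi_i=\iota_i\circ g .
$$
The set $\cF$ is stable under composition on the right with $\Gamma$ and with
$\sigma$. Each of its elements satisfies \eqref{eq:lower}. By Lemma \ref{lemma:walls},
only points with bending at least four are therefore relevant to mutations.

\subsection{Bounds on the Bending}
\begin{lemma}\label{lemma:bend}
Let $\phi\in\cF$.
\begin{enumerate}
\item If the orbit of $z$ meets no coordinate plane, then $\beta_u(\phi)\leq3$ for
all generic $u$ in a neighborhood of $z$.
\item Let $u$ be generic with $\beta_u(\phi)\geq4$. Then the orbit of $u$ meets $C$ or
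$\sigma C$. Furthermore, $m_i\psi_i(u)$ is maximal for exactly one $i$, and
$\beta_u(\phi)=\frac12m_i\beta_u(\psi_i)$.
\item Let $u$ be generic, and suppose that some element of $\Gamma$ is linear near $u$
and maps $u$ to the interior of $O$. Then $\beta_u(\phi)\leq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), every element of $\Gamma$ is linear near $z$, so we may assume
$\phi=\phi^\pm$. Away from the coordinate planes, $\iota_i$ is locally linear wherever
it is positive. Any nonzero bending near $z$ is thus the divisibility in $N$ of some
$m_iv-m_jv'$, where $i\neq j$ and $v,v'$ are linear pieces of $\frac12\iota_i$ and
$\frac12\iota_j$. This form takes the values $\pm3m_j$ and $\pm3m_i$ on
$6e_i,6e_j\in M$. As $m_i$ and $m_j$ are coprime, its divisibility is at most three.

For (2), the orbit of $u$ meets a coordinate plane by (1). Since $u$ is generic, we
have $h(u)\neq0$. After applying $\sigma$ we may assume $h(u)>0$. By Lemma
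\ref{lemma:reduce} we may then assume $u\in C$. On $C$, we have
$m_i\psi_i=m_i(r_{i2}u_2+r_{i3}u_3)$ with $r_{i2},r_{i3}$ coprime. These three
rational linear forms are distinct, because the $m_i$ are. They thus take distinct
values at the generic point $u$, and (2) follows.

In (3), all $\psi_i$ are linear near $u$ by Lemma \ref{lemma:octant}(1), so the claim
follows from (2).
\end{proof}

\begin{lemma}\label{lemma:key}
Let $\phi\in\cF$, and let $w\in M\cap C$ have $w_2>0$. Then $\beta_u(\phi)<\phi(w)$
for all generic $u\in C$.
\end{lemma}
\begin{proof}
Write $w=(0,2k,2l)$ with $k\geq1$ and $l\geq0$. Note that $3$ divides $k+l$, so
$h(w)\geq6$. We may assume $\beta_u(\phi)\geq4$. By Lemmas \ref{lemma:bend}(2) and
\ref{lemma:octant}(3), we then have $\beta_u(\phi)=m_i(r_{i2}-r_{i3})$ for some $i$.

If $r_{i3}=0$, then $r_{i2}=1$. From \eqref{eq:m} and \eqref{eq:lower} we get
$\beta_u(\phi)=m_i<2(m_{\min}-1)\leq\phi(w)$. Otherwise $r_{i2}>r_{i3}\geq1$, and
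\begin{align*}
\phi(w)&\geq m_i(kr_{i2}+lr_{i3})-\tfrac23(k+l)\\
&\geq m_i(r_{i2}-1)+(m_i-\tfrac23)(k+l)>\beta_u(\phi).\qedhere
\end{align*}
\end{proof}

\subsection{Classifying Mutations}
\begin{prop}\label{prop:classify}
A function $\phi\in\cF$ is mutable at $w$ with factor $F$ if and only if, for some
$k$, we have $w=\omega_k$ and $F$ is a translate of $\conv\{0,f_k\}$ by a lattice
vector in $w^\perp$.
\end{prop}
\begin{proof}
Near $\omega_k$, only those $i$ for which $m_i\psi_i(\omega_k)$ is maximal contribute
to $\phi$. By Lemma \ref{lemma:horizontal}, $\phi-\phi(\omega_k)\max(f_k,0)$ is thus a
maximum of linear forms near $\omega_k$. This proves one direction.

Now let $\phi$ be mutable at $w$ with factor $F$. Any generic point $u$ on a wall of
$F$ and close to $w$ satisfies
\begin{equation}\label{eq:need}
\beta_u(\phi)\geq\phi(w)\geq4 .
\end{equation}

Suppose first that $h(w)=0$. By Lemma \ref{lemma:bend}(2), we have
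$\beta_u(\phi)=\frac12m_i\beta_u(\psi_i)$, where $m_i\psi_i$ is maximal at $u$, and
hence also at $w$. In particular $\psi_i(w)>0$. Lemma \ref{lemma:horizontal} shows that
$w=\omega_k$ for some $k$, that $u_k=0$, and that $\beta_u(\phi)=\phi(w)$. Thus all
walls lie in $f_k^\perp$, and $F$ is a segment parallel to $f_k$. It has lattice
length one by Lemma \ref{lemma:walls}(1).

It remains to exclude $h(w)\neq0$. After applying $\sigma$, we may assume $h(w)>0$.
By \eqref{eq:need} and Lemma \ref{lemma:bend}(1), the orbit of $w$ meets a coordinate
plane. Mutability is a local condition, so by Lemma \ref{lemma:reduce} we may assume
$w\in C$.

Suppose that $w$ is in the relative interior of $C$. A point near $w$ with $u_1\neq0$
lies in the interior of $O$ or is mapped there by $\tau$. By Lemma
\ref{lemma:bend}(3), all walls therefore lie in the plane $u_1=0$. Then
\eqref{eq:need} contradicts Lemma \ref{lemma:key}.

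Otherwise, we have $w=6e_1$ after applying a power of $\rho$. By Lemma
\ref{lemma:walls}(2), some wall lies in the half-space $u_2\geq u_3$. Let $u$ be a
generic point of this wall close to $w$. From here on, we only use \eqref{eq:need}.
This inequality is preserved when we replace $(\phi,u,w)$ by
$(\phi\circ g^{-1},gu,gw)$, for any $g\in\Gamma$ which is linear near $u$. Note that
$\delta$ fixes $w$. We distinguish three cases.

\emph{Case 1: $u_2+u_3=0$.} Here $u_2>0$, so $\iota_1(u)=0$. By Lemma
\ref{lemma:bend}(2), we have $u=gu'$ for some $g\in\Gamma$ and some generic $u'\in C$.
But $\iota_1\circ g$ is positive on the relative interior of $C$ by Lemma
\ref{lemma:octant}, a contradiction.

\emph{Case 2: $u_2+u_3>0$.} Here $u_2>0$. As long as $u_3<0$, we apply $\delta$. By
\eqref{eq:shears}, we arrive at a point with $u_1,u_2>0$ and $u_3\geq0$. If $u_3>0$,
this contradicts Lemma \ref{lemma:bend}(3). If $u_3=0$, then $\rho^{-1}$ maps $u$ into
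$C$ and $w$ to $6e_2$, contradicting Lemma \ref{lemma:key}.

\emph{Case 3: $u_2+u_3<0$.} Here $u_3<0$. As long as $u_2>0$, we apply $\delta^{-1}$.
We arrive at a point with $u_2\leq0$ and $u_3<0$. It is still close to $w$, since $u_1$
and $u_2+u_3$ have not changed. If $u_2<0$, then $\tau\rho^{-1}\tau\rho$ is linear near
$u$ and maps it to
$$
(-u_3,\ u_1+2u_2+2u_3,\ -u_2).
$$
This is an interior point of $O$, contradicting Lemma \ref{lemma:bend}(3). If $u_2=0$,
then by \eqref{eq:shears} the map $\tau\delta\tau\rho$ is linear near $u$. It sends $u$
to $(0,u_1+2u_3,-u_3)\in C$ and $w$ to $6e_2$, contradicting Lemma \ref{lemma:key}.
\end{proof}

\subsection{The Two Translates Revisited}\label{sec:revisited}
We can now separate $P^+$ from $P^-$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
We first claim that any polytope $P$ which is mutation equivalent to $P^+$ satisfies
\begin{equation}\label{eq:class}
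\phi_P=\phi^+\circ g\circ L\qquad\text{for some }g\in\Gamma,\ L\in\GL(M).
\end{equation}
It suffices to check that a mutation $P'$ of a polytope with $\phi_P=\phi^+\circ g$
again satisfies \eqref{eq:class}. By \eqref{eq:mut}, a mutation whose factor is a point
is a lattice isomorphism, and translating the factor changes $P'$ by a lattice
isomorphism. By Proposition \ref{prop:classify}, and after applying a power of $\rho$,
we may thus assume $w=\omega_1$ and $F=\conv\{0,f_1\}$. Then
$\phi_{P'}\circ\mu=\phi_P$, where $\mu(u)=u-\min(u_1,0)\,\omega_1$. We have
$\tau=L_0\circ\mu$ for the element $L_0(u)=(-u_1,u_3,u_2+2u_1)$ of $\GL(M)$. Hence
$\phi_{P'}=\phi^+\circ g\tau\circ L_0$, proving the claim.

Suppose now that $\phi^-=\phi^+\circ g\circ L$. We apply Proposition
\ref{prop:classify} to both $\phi^-$ and $\phi^+\circ g$. It follows that for some
permutation $\pi$, the map $L$ sends $\omega_k$ to $\omega_{\pi(k)}$ and $f_k^\perp$ to
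$f_{\pi(k)}^\perp$. The second condition makes $Le_k$ a multiple of $e_{\pi(k)}$. The
first then gives $Le_k=\operatorname{sgn}(\pi)e_{\pi(k)}$. Thus $L$ is $\rho^j$ or
$\rho^j\sigma$. Absorbing $\rho^j$ into $g$, we may assume $L=1$ or $L=\sigma$.

By Lemma \ref{lemma:octant}(1) and (2), each of $\chi$ and $\chi\circ g$ takes the same
value at $e_1$ as at $-e_1$. The difference of the values at $e_1$ and $-e_1$ is
therefore $-\frac23$ for $\phi^-$ and $\frac23$ for $\phi^+\circ g$. This excludes
$L=1$.

Hence $L=\sigma$, and $\chi\circ\sigma=\chi\circ g$. Let $(q_1,q_2,q_3)$ be the
positive triple given by Lemma \ref{lemma:octant} for $g$. On $O$, we obtain
$$
\max\{m_1(u_2+u_3),\ m_2(u_1+u_2),\ m_3(u_1+u_3)\}=\max_i\ m_i\sum_kr_{ik}u_k .
$$
The three forms on the left are linearly independent. They all agree at some interior
point of $O$, since the numbers $1/m_i$ satisfy the strict triangle inequalities by
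\eqref{eq:m}. Each of them is thus the maximum on an open subset of $O$, and so equals
one of the forms on the right. Comparing the greatest common divisors of the
coefficients, we see that the $i$th form on the left is the $i$th form on the right.
In particular $r_{11}=r_{23}=r_{32}=0$, that is,
$$
q_1=\pm p_1,\qquad q_2=\pm p_3,\qquad q_3=\pm p_2 .
$$
Since the $q_i$ sum to zero, the three signs agree. But then
$\det(q_1,q_2)=\det(p_1,p_3)=-1$, so the triple is not positive. This contradiction
completes the proof.
\end{proof}

\end{document}
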